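\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}

\DeclareMathOperator{\den}{den}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\epsilon}

\title[Sudler products with positive lower bound]{Sudler products with positive lower bound: digit criteria and a formula for the Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be the set of $\alpha$ for which $P_N(\alpha)=\prod_{r=1}^N2|\sin\pi r\alpha|$ stays bounded away from $0$. Gayfulin and Hauke showed that $S$ contains every irrational whose partial quotients are eventually at most $3$, and that $0.7056\le\dim_HS\le0.8677$. We prove that $P_N(\alpha)\ge1$ for all $N$ on a much larger explicit set, give a necessary condition of the same shape, and deduce $0.8<\dim_HS\le0.8365$. The two conditions settle a question of Shallit. We then identify the dimension exactly: the number of reduced fractions $p/q$ with $q\le Q$ and $P_N(p/q)\ge1$ for all $N<q$ has order $Q^{2\dim_HS}$. In particular, $\dim_HS$ is computable.
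\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Sudler products of a real number $\alpha$ are
\[
P_N(\alpha):=\prod_{r=1}^N2|\sin\pi r\alpha|,\qquad P_0(\alpha):=1 .
\]
This article concerns the sets
\[
S:=\Big\{\alpha\in[0,1):\liminf_{N\to\infty}P_N(\alpha)>0\Big\},\qquad
S_1:=\{\alpha\in[0,1):P_N(\alpha)\ge1\text{ for all }N\}.
\]
Erd\H os and Szekeres \cite{ES} proved that $S$ is a null set, and Lubinsky \cite{Lu} that its elements are badly approximable. The first known element was the golden ratio, found by Verschueren and by Grepstad, Kaltenb\"ock and Neum\"uller \cite{GKN}. Aistleitner, Technau and Zafeiropoulos \cite{ATZ} showed that $[0;\overline b]\in S$ exactly for $b\le5$, and asked which irrationals satisfy $P_N(\alpha)=O(N)$. By work of Aistleitner and Borda \cite{AB}, these are precisely the elements of $S$.

Let $E_K$ (respectively $\tilde E_K$) be the set of irrationals in $[0,1)$ whose partial quotients are all (respectively eventually) at most $K$. Hauke \cite{Ha} proved $S\subseteq\tilde E_6$. With a computer-assisted analysis of $3^9$ patterns, Gayfulin and Hauke \cite{GH} proved $\tilde E_3\subseteq S$ and concluded that
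\[
0.7056\le\dim_HS\le0.8677 .
\]
We know of no later improvement. They expected that the precise dimension would require a different method.

Our results are stated in terms of the nearest integer continued fraction. For irrational $\alpha$, define the \emph{remainders} $\theta_k$ and the \emph{digits} $d_k=n_k^{\e_k}$ by
\[
\theta_0=\|\alpha\|,\qquad\theta_{k+1}=\|1/\theta_k\|,\qquad1/\theta_k=n_k+\e_k\theta_{k+1},\quad n_k\in\mathbb N,\ \e_k=\pm1,
\]
where $\|\cdot\|$ is the distance to $\mathbb Z$. The possible digits are $2^+,3^-,3^+,4^-,\dots$. Let $\D$ be the set of the first ten, and define $\ell(d)$ and $L(d)$ by
\[
\begin{array}{c|cccccccccc}
d&2^+&3^-&3^+&4^-&4^+&5^-&5^+&6^-&6^+&7^-\\\hline
\ell(d)&5.32&5.9&5.72&5.72&5.9&5.5&5.6&5.32&0&0\\
L(d)&6&6.65&6.35&6.35&6.65&6&6.8&6&6.8&6
\end{array}
\]

\begin{theor}\label{thm_main}
Let $\alpha\in(0,1)$ be irrational.
\begin{itemize}
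\item[(a)] If $d_k\in\D$ and $1/\theta_{k+1}\le\ell(d_k)$ for all large $k$, then $\alpha\in S$, and hence $P_N(\alpha)=O(N)$. If this holds for all $k\ge0$, then $P_N(\alpha)\ge1$ for all $N$.
\item[(b)] If $\alpha\in S$, then $d_k\in\D$ and $1/\theta_{k+1}\le L(d_k)$ for all large $k$.
\end{itemize}
\end{theor}

Shallit asked for which $n\ge2$ the number $\alpha_n:=\sum_{k\ge0}n^{1-2^k}$ lies in $S$ (modulo $1$). The cases $n=4,5,6$ were left open in \cite{GH}.

\begin{cor}\label{cor}
Let $\alpha=[0;a_1,a_2,\dots]$ be a regular continued fraction.
\begin{itemize}
\item[(i)] If all $a_i\le4$ and the blocks $(1,4,1)$, $(1,4,2)$ do not occur, then $\alpha\in S_1$. If this holds from some point on, then $\alpha\in S$. In particular $E_3\subseteq S_1$ and $\tilde E_3\subseteq S$.
\item[(ii)] If the block $(1,6)$ occurs infinitely often, then $\alpha\notin S$.
\item[(iii)] We have $\alpha_n\in S$ if and only if $n\le5$.
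\end{itemize}
\end{cor}

\begin{proof}[Proof, assuming Theorem \ref{thm_main}]
Put $x_j=[0;a_{j+1},\dots]$ and suppose $\theta_k=\|x_j\|$. If $a_{j+1}\ge2$, then $\theta_k=x_j$ and $\theta_{k+1}=\|x_{j+1}\|$. If $a_{j+1}=1$, then $1/\theta_k=1+1/x_{j+1}$ and $\theta_{k+1}=\|x_{j+2}\|$. In (i) this gives $1/\theta_k\le5+5/16<5.32$. A block $(1,6)$ produces either $1/\theta_k>7$, or $d_k=2^+$ with $1/\theta_{k+1}>6$. This gives (ii).

The partial quotients of $\alpha_2$ are $1$ and $2$ \cite{PS}, so let $n\ge3$. The folding lemma (see \cite{PS}) states that
\[
[a_0;a_1,\dots,a_r,x,-a_r,\dots,-a_1]=\frac{p_r}{q_r}+\frac{(-1)^r}{xq_r^2}.
\]
Hence $\alpha_n=\lim[1;W_k]$, where $W_1=(n)$, $W_{k+1}=(W_k,-n,\tilde W_k)$, and $\tilde W$ is $W$ reversed and negated. So every digit of $\alpha_n$ is $n^+$ or $n^-$, according as two consecutive entries have equal or opposite signs. For $n\le5$ we get $1/\theta_k<5.25$, and (a) applies. Since $W_{k+2}$ contains two disjoint copies of $W_k$, the block $W_2=(n,-n,-n)$ occurs infinitely often. So does the pair of digits $n^-n^+$, which (b) excludes for $n\ge6$.
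\end{proof}

Theorem \ref{thm_main} also improves both dimension bounds.

\begin{theor}\label{thm_bounds}
We have $0.8<\dim_HS_1\le\dim_HS\le0.8365$.
\end{theor}

Our last result determines the dimension. Let $A(Q)$ be the number of reduced fractions $p/q\in(0,1)$ with $q\le Q$ and $P_N(p/q)\ge1$ for all $N<q$.

\begin{theor}\label{thm_exact}
Let $\delta=\dim_HS$. Then $\dim_HS_1=\delta$, and $A(Q)\asymp Q^{2\delta}$ for $Q\ge2$. In particular,
\[
\dim_HS=\frac{\log A(Q)}{2\log Q}+O\Big(\frac1{\log Q}\Big).
\]
\end{theor}

\subsection*{Remarks on the theorems and open problems}
\begin{itemize}
\item The numbers $P_N(p/q)$ are algebraic, so $A(Q)$ is found by a finite computation. Thus $\dim_HS$ is a computable real number. We have no closed form for it, and the convergence in Theorem \ref{thm_exact} is too slow to be practical.
\item Since $\dim_HE_4=0.7889\ldots$ and $\dim_HE_5=0.8368\ldots$ (see \cite{Je}), we have $\dim_HE_4<\dim_HS<\dim_HE_5$.
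\item Corollary \ref{cor}(i) makes the uniform lower bound on $E_3$ from \cite{GH} explicit. Part (ii) confirms the expectation in \cite{GH} that the pattern $(1,6,1)$ is excluded. Our proofs do not use the results of \cite{GH} or \cite{Ha}, and every numerical step can be checked on a calculator.
\item Theorem \ref{thm_main} falls short of a characterization of $S$, since the range between $\ell(d)$ and $L(d)$ is left open. The plots in \cite{GNZ} indicate that $[0;\overline{2,5}]\notin S$, in which case $\ell(2^+)=5.32$ cannot be raised to $5.46$.
\end{itemize}

\subsection*{Structure of the paper}
Section \ref{sec_pre} contains an exact reciprocity formula for $P_N$ and estimates for the function appearing in it. In Section \ref{sec_main} we state four lemmas and derive Theorem \ref{thm_exact} from them and from Theorems \ref{thm_main} and \ref{thm_bounds}. The lemmas are proved in Section \ref{sec_lem}. Section \ref{sec_case} deduces Theorems \ref{thm_main} and \ref{thm_bounds} from the first two of them.

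\section{Notation and prerequisites}\label{sec_pre}

\subsection*{Notation}
We write $\gamma$ for Euler's constant, $\{x\}$ for the fractional part, and $\phi(x):=\{x\}(1-\{x\})$. The reduced denominator of $y$ is $\den y$, with $\den y=\infty$ for irrational $y$. Implied constants in $\ll,\gg,\asymp$ are absolute. We put
\[
\beta(\theta):=\frac{\log(2\sin\pi\theta)}{\theta(1-\theta)} .
\]
For $B\le4$ the function $\log(2\sin\pi\theta)-B\theta(1-\theta)$ is concave and symmetric about $1/2$. Hence an inequality $\beta(\theta)\ge B$ persists when $\theta$ increases within $(0,1/2]$.

\subsection*{Words}
We identify the digit $n^\e$ with the map $y\mapsto1/(n+\e y)$ on $[0,1/2]$, and a word $w$ of digits with the composition of its letters. The set of finite words over $\D$ is $\D^*$. Each $w$ is a unimodular M\"obius map with denominator $q(w)(1+r(w)y)$, where $q(w)=\den w(0)$. We have $q(\emptyset)=1$, $r(\emptyset)=0$ and
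\begin{equation}\label{qrec}
q(wn^\e)=(n+r(w))q(w),\quad r(wn^\e)=\frac{\e}{n+r(w)},\quad q(n^\e w)=(n+\e w(0))q(w).
\end{equation}
By induction $-2/5\le r(w)\le5/8$. Hence $|w'|\asymp q(w)^{-2}$ on $[0,1/2]$, and $1.6\le q(wd)/q(w)<8$ for $d\in\D$. The fractions $w(0)$ and $w(1/2)$ are Farey neighbours with mediant $w(1/3)$, so
\begin{equation}\label{farey}
\den w(y)\ge\den w(1/3)\qquad(0<y<1/2).
\end{equation}

\subsection*{The double sine function}
Fix $0<\theta\le1/2$. Let $S_2(z)=\Gamma_2(1+\theta-z)/\Gamma_2(z)$ be the double sine function with periods $1$ and $\theta$ (see \cite{Sh,KK}). It is meromorphic and positive on $(0,1+\theta)$, and it satisfies
\begin{equation}\label{S2}
S_2(z)=2\sin(\pi z)\,S_2(z+\theta)=2\sin(\pi z/\theta)\,S_2(z+1),\qquad S_2(z)S_2(1+\theta-z)=1 .
\end{equation}
Moreover $(\log\Gamma_2)'''(z)=-2\sum_{m,n\ge0}(z+m+n\theta)^{-3}$. We define
\begin{gather*}
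g_\theta(t):=\log\frac{S_2(\theta)}{S_2(\theta+\theta t)}\quad(-1<t<1/\theta),\\
c(\theta):=g_\theta'(0),\qquad\mu(\theta):=\frac{\pi^2}{12}(1-\theta^2).
\end{gather*}
The next identity is a direct consequence of \eqref{S2}. A reciprocity formula of this kind for the $q$-Pochhammer symbol at roots of unity is due to Bettin and Drappeau \cite{BD}.

\begin{prop}\label{prop_rec}
Let $\theta=n^\e(y)$, and let $N,M\ge0$ be integers with $t:=N-M/\theta\in(-1,1/\theta)$. Then $N<\den\theta$ if and only if $M<\den y$, and in this case
\begin{equation}\label{rec}
\log P_N(\theta)=g_\theta(t)+\log P_M(y).
\end{equation}
Moreover $N\theta\equiv\theta t$ and $t\equiv-\e My\pmod1$.
\end{prop}

\begin{proof}
The congruences are clear. If $\theta=p/q$, then $\den y=p$ and $-1<N-Mq/p<q/p$, which gives the equivalence. By \eqref{S2}, the function $G(z)=|S_2(\theta)/S_2(\theta+\theta z)|$ satisfies
\[
G(z)=|2\sin\pi\theta z|\,G(z-1),\qquad G(z+1/\theta)=|2\sin\pi z|\,G(z).
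\]
The first relation gives $G(N)=P_N(\theta)$, and the second gives $G(N)=P_M(1/\theta)G(t)$.
\end{proof}

For given $N$ there is a unique $M$ with $t\in[-1/2,1/\theta-1/2)$, which we call the \emph{descent} of $N$. We have $0\le M<N$ if $N\ge1$, and every $M\ge0$ is a descent. As $g_\theta$ is bounded on this range, $\theta\in S$ if and only if $y\in S$. So membership in $S$ is unaffected by passing to a remainder, as in \cite[Theorem 3]{GH}.

\begin{prop}\label{prop_g}
Write $g,c,\mu$ for $g_\theta,c(\theta),\mu(\theta)$.
\begin{itemize}
\item[(a)] We have $g'''<0$, $g(0)=0$ and $g''(0)=2\mu$. Hence $g(t)\le ct+\mu t^2$ for $t\ge0$, and the reverse inequality holds for $t\le0$.
\item[(b)] We have $g(1)=\log(2\sin\pi\theta)$ and $2g(1/2)=\log\frac{1-\cos\pi\theta}\theta$. The function $g$ is concave for $t\ge(1/\theta-1)/2$, and $g\ge\log2$ on $[1/(2\theta),1/\theta-1/2]$.
\item[(c)] For $-1<t\le1$ we have
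\[
g(t)=\log\Gamma(1+t)+t\log(2\pi\theta)-t(1+t)(1+2t)R(t),\qquad0.25\,\theta^2\le R(t)\le0.302\,\theta^2 .
\]
\item[(d)] With $\log2\pi-\gamma=1.26066\ldots$, we have
\begin{gather}
-0.281\,\theta^2\le c-(\log2\pi\theta-\gamma)\le-0.25\,\theta^2,\label{cbound}\\
g(1)-c\le\gamma-1.37\,\theta^2 .\label{euler}
\end{gather}
\item[(e)] We have $g(t)\le ct+0.92\,t^2$ for $|t|\le1/5$. For $-1/2\le t\le1/\theta-1/2$ and $|h|\le0.4$ we have $g(t+h)\le g(t)+hg'(t)+5.8\,h^2$.
\end{itemize}
\end{prop}

\begin{proof}
The formula for $(\log\Gamma_2)'''$ gives
\[
g'''(t)=-2\sum_{m,n\ge0}\big((1+t+n+m/\theta)^{-3}+(1/\theta-t+n+m/\theta)^{-3}\big)<0 .
\]
By \eqref{S2}, $g(t)+g(-t)=2\log S_2(\theta)+\log(\sin\pi\theta t/\sin\pi t)$, and $t\to0$ shows $S_2(\theta)^2=1/\theta$. Thus
\begin{gather*}
g(t)+g(-t)=\log\frac{\sin\pi\theta t}{\theta\sin\pi t},\qquad g(t)-g(t-1)=\log(2\sin\pi\theta t),\\
g(t)+g(1/\theta-1-t)=\log(1/\theta).
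\end{gather*}
The first identity gives $g''(0)$. The first two give $g(1)$, $g(1/2)$ and $g(-1/2)=-\frac12\log2\theta$. The third shows that $g''$ vanishes at $(1/\theta-1)/2$. Together they give $g(1/(2\theta))=g(1/\theta-1/2)=\frac12\log(2/\theta)\ge\log2$. This proves (a) and (b).

Put $\rho(t)=\log\Gamma(1+t)+t\log(2\pi\theta)-g(t)$ and $z=t+1/2$. Then
\[
\rho'''=2\sum_{m\ge1,\,n\ge0}\big((n+\tfrac12+m/\theta+z)^{-3}+(n+\tfrac12+m/\theta-z)^{-3}\big)
\]
is a power series in $z^2$ with positive coefficients, convergent for $|z|<5/2$. Also $\rho(t)-\rho(t-1)=\log(\pi\theta t/\sin\pi\theta t)$, and $\rho$ vanishes at $t=0,-1/2,-1$. Therefore $\rho=\sum_{j\ge1}\rho_j(z^{2j+1}-4^{-j}z)$ with $\rho_j>0$. So $R=\rho/(2z(z^2-1/4))$ is an increasing convex function of $z^2$. We have
\[
R(\tfrac12)=\frac23\log\frac{\pi\theta/2}{\sin(\pi\theta/2)},\qquad R(1)=\frac16\log\frac{\pi\theta}{\sin\pi\theta}.
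\]
After division by $\theta^2$, both increase with $\theta$ from the limit $\pi^2/36>0.274$. At $\theta=1/2$ they are below $0.281$ and $0.302$ respectively. Convexity gives $R\ge R(-\frac12)\ge\frac95R(\frac12)-\frac45R(1)\ge\theta^2/4$, which proves (c). Part (d) follows from $c=\log2\pi\theta-\gamma-R(0)$ and $g(1)-c=\gamma-6R(1)+R(0)\le\gamma-5R(1)$.

For (e), recall that $(\log\Gamma)''$ is decreasing. So the Taylor remainder of $\log\Gamma(1+t)$, divided by the square of the step, is largest for the step from $0$ to $-1/5$ in the first claim, and from $-1/2$ to $-0.9$ in the second. The two values are $0.915\ldots$ and $5.593\ldots$. Finally, $\rho''\ge0$ for $t\ge-1/2$, and $\rho''\ge-\rho''(0)=-\pi^2\theta^2/6\ge-0.412$ for $t>-1$.
\end{proof}

\section{The main ideas -- four lemmas and the proof of Theorem \ref{thm_exact}}\label{sec_main}

\subsection*{Lower bounds}
We bound $\log P_N(\theta)$ from below by a function of $N\theta\bmod1$ that reproduces itself under \eqref{rec}, like a sub-action in ergodic optimization. For $A=(A^+,A^-)\in[0,\infty)^2$, let $\Phi_A(x)$ be $A^+\phi(x)$ if $\{x\}<1/2$, let it be $A^-\phi(x)$ if $\{x\}>1/2$, and let it be the larger of the two if $\{x\}=1/2$.

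\begin{lem}\label{lem_step}
Let $0<\theta<1/2$, $c=c(\theta)$, $A^\pm\ge0$ and $0\le B^\pm\le4\log2$. Suppose that
\begin{itemize}
\item[(i)] $B^+\le\beta(\theta)$ and $c+\theta(1-\theta)B^-\le\mu(\theta)$;
\item[(ii)] $A^+\ge\theta B^+-c$ and $A^-\ge\theta B^-+c$;
\item[(iii)] $A^-\ge\min\{\theta B^+-c,\ \theta(2-\theta)B^+-4g_\theta(1/2)\}$.
\end{itemize}
Then $g_\theta(t)+\Phi_A(t)\ge\Phi_B(\theta t)$ for $-1/2\le t\le1/\theta-1/2$.
\end{lem}

Call $y$ \emph{$K$-strong} if $\log P_N(y)\ge K\phi(Ny)$ for $0\le N<\den y$. Let $J=[0.3,0.305]$. On $J$ we have $0<c\le0.05$, $\beta>9/4$ and $\mu\ge0.745$. So \eqref{rec} and Lemma \ref{lem_step} show, for $K\ge0.05$ and $3^+(y)\in J$, that
\begin{equation}\label{amplify}
y\text{ is $K$-strong}\ \Longrightarrow\ 3^+(y)\text{ is }\min\Big\{\frac94,\frac{K-0.05}{0.305}\Big\}\text{-strong}.
\end{equation}
We put
\[
\K:=\{3^+(y):y\in J,\ y\text{ is $\tfrac94$-strong}\}.
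\]
As $3^+(J)\subseteq J$, the elements of $\K$ are $\frac94$-strong and $3^+(\K)\subseteq\K$. The number $1/3$ is $\frac94$-strong by inspection. Hence so is $3/10$, and $10/33\in\K$.

\subsection*{Necessary conditions}
Let $u$ be a word and $0<y\le1/2$. We define an integer $u[N,M]$ and a function $F_{u,y}$ on $(-1,1)$ by $\emptyset[N,M]=N$, $F_{\emptyset,y}=0$ and, with $\theta=n^\e(y)$,
\[
(un^\e)[N,M]=u[nN+\e M,N],\qquad F_{un^\e,y}(x)=g_\theta(-\e x)+F_{u,\theta}(-\e\theta x).
\]
Let $1\le N<\den y$ and $x=Ny-M\in(-1,1)$. Since $nN+\e M-N/\theta=-\e x$, repeated use of Proposition \ref{prop_rec} gives
\begin{equation}\label{lift}
\log P_{u[N,M]}(u(y))=\log P_N(y)+F_{u,y}(x),\qquad\|u[N,M]\,u(y)\|\le2^{-|u|}.
\end{equation}
We call $(u,y)$ \emph{$\eta$-admissible} if
\begin{equation}\label{adm}
\log P_N(y)+F_{u,y}(x)\ge-\eta
\end{equation}
for all such $N$ and $x$. Admissibility is \emph{inherited}: if $(u,d(y))$ satisfies \eqref{adm}, even only for $|x|\le1/2$, then $(ud,y)$ is $\eta$-admissible. Moreover,
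\begin{equation}\label{Sadm}
\alpha\in S,\ \eta>0\ \Longrightarrow\ (d_0\cdots d_{k-1},\theta_k)\text{ is $\eta$-admissible for all large }k .
\end{equation}
This is a variant of \cite[Lemma 1]{ATZ}. To prove it, let $m=\inf_KP_K(\alpha)>0$ and fix $K$ with $P_K(\alpha)<e^\eta m$. As $\|N\alpha\|\to0$ we have $P_{N+K}(\alpha)/P_N(\alpha)\to P_K(\alpha)$. So $m\le P_{N+K}(\alpha)\le e^\eta mP_N(\alpha)$ once $\|N\alpha\|$ is small, and \eqref{lift} applies.

Let $\sigma(u,y):=F_{u,y}'(0)$. The definition and Proposition \ref{prop_g}(e) give
\begin{gather}
\sigma(un^\e,y)=-\e\big(c(\theta)+\theta\sigma(u,\theta)\big),\qquad\theta=n^\e(y),\label{sigrec}\\
F_{u,y}(x)\le\sigma(u,y)x+1.25\,x^2\qquad(|x|\le1/5).\label{Fup}
\end{gather}
Call $y$ \emph{$\eta$-tame} if
\[
\log P_N(y)\ge-0.58\,z-1.25\,z^2-\eta\quad\text{whenever }N<\den y\text{ and }z=\{Ny\}\le1/5 .
\]

\begin{lem}\label{lem_slope}
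Let $0\le\eta\le10^{-3}$ and let $(u,y)$ be $\eta$-admissible. Let $\theta_k$, $d_k$ be the remainders and digits of $y$, and put $\sigma_k=\sigma(ud_0\cdots d_{k-1},\theta_k)$. There is $k_0$ such that for all $k\ge k_0$ with $\theta_k\ne0$,
\[
\sigma_k\le0.58,\qquad c(\theta_k)+\theta_k\sigma_k\ge-0.58,\qquad1/\theta_k<6.8,\qquad\theta_k\text{ is $\eta$-tame}.
\]
One can take $k_0=0$ if $u$ is empty, and $k_0=3$ if $u\in\D^*$.
\end{lem}

Here the expansion of a rational $y$ stops at the first zero remainder, and we take $\e_k=1$ if $\theta_{k+1}=1/2$.

\subsection*{Cutting and gluing}
The last two lemmas say that a word which can be extended by a digit on either side of $3^+$ can also be extended by a run of digits $3^+$. This will let us concatenate such words freely. The strategy is modelled on Moreira's treatment of the Markov and Lagrange spectra \cite{Mo}. Let $v$ be the word of eight digits $3^+$.

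\begin{lem}\label{lem_right}
Let $u,w\in\D^*$ with $|w|\ge5$, and let $0<y_1<0.3$ and $1/3<y_2<1/2$. Suppose that $(u,w(y_1))$ and $(u,w(y_2))$ are $\eta$-admissible, where $\eta\ge0$. Then for every $\theta\in\K$ the pair $(u,w(\theta))$ satisfies \eqref{adm} for $|x|\le1/2$.
\end{lem}

\begin{lem}\label{lem_left}
Let $1/7\le y<1/2$. Suppose that $d(y)$ is $0$-tame for some $d\in\{4^+,5^+,6^+\}$ and also for some $d\in\{5^-,6^-,7^-\}$. Then $v(y)\in\K$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm_exact}, assuming the lemmas and Theorems \ref{thm_main} and \ref{thm_bounds}]
Let $\delta_1=\dim_HS_1$, so that $0.8<\delta_1\le\delta$. For a set of words $\W$ put
\[
Z(\W,Q):=\sum_{w\in\W,\ q(w)\le Q}q(w)^{-1.6}.
\]
For $u\in\D^*$ we compare the three sets
\begin{align*}
\W(u,\eta)&:=\{w\in\D^*:(u,w(y))\text{ is $\eta$-admissible for some }y\in(0,1/2)\},\\
\T&:=\{w\in\D^*:\tilde w(\theta)\text{ is $0$-tame for all nonempty suffixes $\tilde w$ of $w$ and }\theta\in\K\},\\
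\G&:=\{w\in\D^*:vw(\K)\subseteq\K\}.
\end{align*}

\emph{Step 1. For each $Q$ there is $\eta(Q)>0$ such that}
\begin{equation}\label{chain}
Z(\W(u,\eta),Q)\ll Z(\T,Q)\ll Z(\G,Q)\qquad(u\in\D^*,\ 0\le\eta\le\eta(Q)).
\end{equation}
The set $\W(u,\eta)$ is a tree in which the children of $w$ have the form $wd$, and $\T$ is a tree in which they have the form $dw$. Suppose that a subset $\mathcal B$ of such a tree $\W$ contains the root, and that for $w\notin\mathcal B$ the weights $q^{-1.6}$ of the children sum to at most $0.99\,q(w)^{-1.6}$. Grouping the vertices by their last ancestor in $\mathcal B$ and summing a geometric series gives $Z(\W,Q)\ll Z(\mathcal B,Q)$.

In $\W(u,\eta)$, let $\mathcal B$ consist of the words of length at most $4$ and the words having both a child $wd$ with $d\in\{2^+,3^-\}$ and one with $d\in\{4^-,\dots,7^-\}$. By \eqref{qrec}, the child $wn^\e$ has relative weight at most $(n-0.4)^{-1.6}$. These numbers sum to less than $0.91$ over $\{2^+,3^-,3^+\}$, and to less than $0.83$ over $\{3^+,\dots,7^-\}$. So $\mathcal B$ has the required property.

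Let $w\in\mathcal B$ have length at least $5$, and let $w_*$ be $w$ without its first four letters. Lemma \ref{lem_right} applies to $w$. By inheritance and Lemma \ref{lem_slope}, $\tilde w(\theta)$ is $\eta$-tame for every suffix $\tilde w$ of $w_*$ and every $\theta\in\K$, provided $\eta\le10^{-3}$. Only finitely many words have $q\le Q$, and a number which is $\eta$-tame for all $\eta>0$ is $0$-tame. Hence $w_*\in\T$ if $q(w)\le Q$ and $\eta$ is small in terms of $Q$ alone. The map $w\mapsto w_*$ is at most $10^4$-to-one and decreases $q$. This proves the first half of \eqref{chain}.

In $\T$, let $\mathcal B$ consist of the empty word and the words having both a child $dw$ with $d\in\{4^+,5^+,6^+\}$ and one with $d\in\{5^-,6^-,7^-\}$. Then $\mathcal B\subseteq\G$ by Lemma \ref{lem_left}. For $w\notin\mathcal B$ put $y=w(0)\in[1/7,1/2]$. By \eqref{qrec} and $n+1-y\ge n+y$, the children of $w$ have total relative weight at most
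\[
(3-y)^{-1.6}+(4-y)^{-1.6}+\sum_{n=2}^6(n+y)^{-1.6}.
\]
This decreases in $y$ and equals $0.987\ldots$ at $y=1/7$. So \eqref{chain} holds.

\emph{Step 2. We have $Z(\G,Q)\ll Q^{2\delta_1-1.6}$.}
Let $\mathcal C=\{w\in\G:2Q/3<q(w)\le Q\}$. No word of $\mathcal C$ is a proper prefix of another. So the maps $vw$, $w\in\mathcal C$, send $(0,1/2)$ to disjoint intervals, with derivatives $\gg Q^{-2}$ in modulus. Their attractor has dimension at least $\log\#\mathcal C/\log(CQ^2)$, with $C$ absolute. Each of its points is irrational and is a limit of points of $\K$, so it lies in $S_1$. Thus $\#\mathcal C\ll Q^{2\delta_1}$. Since $\delta_1>0.8$, summing over geometric ranges proves the claim.

\emph{Step 3. We have $Z(\G,Q)\gg Q^{2\delta-1.6}$.}
Let $Q$ be large and $\eta=\eta(Q)$. By \eqref{chain}, each $\W(u,\eta)$ contains at most $H$ words with $q\le Q$, where $H\ll Q^{1.6}Z(\G,Q)$. By Theorem \ref{thm_main}(b), every $\alpha\in S$ has a remainder in $S$ with all digits in $\D$. We apply \eqref{Sadm} to this remainder. It follows that $S$ is covered by countably many M\"obius images of the sets
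\[
X_u=\{y\notin\mathbb Q:\text{$y$ has all digits in $\D$, and $(u,y)$ is $\eta$-admissible}\},\qquad u\in\D^* .
\]
Cut the digits of $y\in X_u$ into consecutive blocks $w_1,w_2,\dots$ with $Q/8<q(w_i)\le Q$. By inheritance, $w_i\in\W(uw_1\cdots w_{i-1},\eta)$. So for every $m$ the set $X_u$ is covered by $H^m$ intervals of length $(C/Q^2)^m$. Hence $\delta\le\log H/\log(Q^2/C)$, that is, $H\gg Q^{2\delta}$.

\emph{Step 4. Conclusion.}
Steps 2 and 3 give $\delta_1=\delta$ and $Z(\G,Q)\asymp Q^{2\delta-1.6}$. Comparing $Z(\G,Q)$ with $Z(\G,\lambda Q)$ for a small constant $\lambda$, we find $\gg Q^{2\delta}$ words $w\in\G$ with $q(w)\le Q$. The fractions $vw(10/33)$ are distinct, lie in $\K$ and have denominators $\ll q(w)$. So $A(Q)\gg Q^{2\delta}$.

Conversely, let $p/q$ be counted by $A(Q)$. By symmetry we may assume $p/q\le1/2$. Then $(\emptyset,p/q)$ is $0$-admissible, so all nonzero remainders of $p/q$ exceed $1/6.8$ by Lemma \ref{lem_slope}. Apart from the fractions $1/n$ with $n\le6$, we can therefore write $p/q=w(y)$, where $y$ is the second last nonzero remainder. This $y$ lies in a fixed finite subset of $(0,1/2)$, and $w\in\W(\emptyset,0)$ satisfies $q(w)\le Q$. By \eqref{chain}, $A(Q)\ll Q^{1.6}Z(\G,Q)\ll Q^{2\delta}$.
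\end{proof}

\section{Proofs of the lemmas}\label{sec_lem}

\begin{proof}[Proof of Lemma \ref{lem_step}]
Since $g_\theta'$ is concave, so is $g_\theta(t)/t=\int_0^1g_\theta'(st)\,ds$. Hence
\[
h(t):=g_\theta(t)/t-\theta(1-\theta t)B^+
\]
is concave. We have $h(1)\ge0$ by (i), and $h(1/(2\theta))\ge0$ by Proposition \ref{prop_g}(b). So $h\ge0$ on $[1,1/(2\theta)]$, which proves the claim there. On $[1/(2\theta),1/\theta-1/2]$ we have $g_\theta\ge\log2\ge\Phi_B$.

Concavity and $h(1)\ge0$ also give $h(t)\ge(1-t)h(0)$ on $[0,1]$ and $h(t)\ge2(1-t)h(1/2)$ on $[1/2,1]$. The two terms in (iii) are $-h(0)$ and $-2h(1/2)$. So $h(t)+A^+(1-t)\ge0$ on $[0,1/2]$ by (ii), and $h(t)+A^-(1-t)\ge0$ on $[1/2,1]$ by (iii). Multiplying by $t$ gives the claim on $[0,1]$.

Finally, let $t=-\tau$ with $0<\tau\le1/2$. By Proposition \ref{prop_g}(a), it suffices that
\[
-c+\mu(\theta)\tau+A^-(1-\tau)-\theta(1-\theta\tau)B^-\ge0 .
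\]
The left side is linear in $\tau$. It is nonnegative at $\tau=0$ by (ii) and at $\tau=1$ by (i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_slope}]
Put $\kappa_k=c(\theta_k)+\theta_k\sigma_k$, so that $\sigma_{k+1}=-\e_k\kappa_k$. By inheritance we may use \eqref{adm} with $N=1$ and $x=\theta_k$. With \eqref{Fup} this gives
\begin{equation}\label{test}
\Psi(\theta_k,\sigma_k):=\log(2\sin\pi\theta_k)+\sigma_k\theta_k+1.25\,\theta_k^2\ge-\eta\qquad\text{if }\theta_k\le1/5 .
\end{equation}
For $\theta_k\le1/5$, this and \eqref{euler} yield $\kappa_k\ge-\gamma-\eta\ge-0.58$, and $c(\theta_k)<0$ yields $\kappa_k\le|\sigma_k|/5$. For $\theta_k>1/5$ we have $|c(\theta_k)|\le0.506$ by \eqref{cbound}. In both cases
\[
|\sigma_{k+1}|\le\max\{0.58,\ 0.506+|\sigma_k|/2\},
\]
so $|\sigma_k|\le1.02$ from some index $k_1$ on. If $u\in\D^*$, then $k_1=0$ by \eqref{sigrec}, because $|c(\theta)|+1.02\,\theta\le1.02$ on $[1/7,1/2]$.

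Let $k\ge k_1$. If $\theta_k>1/5$, then \eqref{cbound} gives $\kappa_k\ge c(\theta_k)-1.02\,\theta_k\ge-0.57$. So $\kappa_k\ge-0.58$ always, and $\sigma_{k+1}\le0.58$ if $\e_k=1$. If $\e_k=-1$, then $\theta_k\le2/5$ and $\sigma_{k+1}\le0.305+0.4\max\{\sigma_k,0\}$. Starting from $1.02$, we obtain the successive upper bounds $0.713$, $0.591$, $0.58$, and the last one persists. If $u$ is empty, it holds from the start.

Tameness now follows from \eqref{adm} and \eqref{Fup}. Finally, $\Psi(\theta,0.58)$ increases in $\theta$ and $\Psi(1/6.8,0.58)<-0.002$, so \eqref{test} forces $1/\theta_k<6.8$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_right}]
We compare the given index with five indices below $\den uw(1/3)$, for which concavity of $\log P_N$ in $\alpha$ is available.

Write $uw=d_0\cdots d_{k-1}$, $i=|u|$, $\theta_k=\theta$ and $\theta_j=d_j(\theta_{j+1})$. Let $1\le N<\den\theta_i$ and $x=N\theta_i-M\in[-1/2,1/2]$. Put $N_0=u[N,M]$. For $0\le j\le k$ let $N_{j+1}$ be the descent of $N_j$ with respect to $\theta_j$, and let $t_j=N_j-N_{j+1}/\theta_j$. Since $|x|\le1/2$, the first $i$ descents retrace the recursion defining $u[N,M]$, so $N_i=N$. We must show that $\log P_{N_0}(\theta_0)\ge-\eta$.

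\emph{Step 1. The comparison indices.}
The point $\xi=\theta t_k$ lies between two consecutive nodes $\xi_-\le\xi\le\xi_+$ of the list
\[
2\theta-1,\quad0,\quad\theta,\quad2\theta,\quad1 .
\]
Consecutive nodes are less than $0.4$ apart. Each node has the form $N_k'\theta-N_{k+1}'$, where $(N_k',N_{k+1}')$ is $(2,1)$, $(0,0)$, $(1,0)$, $(2,0)$ or $(0,-1)$ respectively. Let $\xi'\in\{\xi_-,\xi_+\}$. Define $N_j'$ for $j<k$ by requiring that $D_j=N_j'-N_j$ satisfy $D_j=n_jD_{j+1}+\e_jD_{j+2}$. Then
\[
t_j':=N_j'-N_{j+1}'/\theta_j=t_j+\lambda_j(\xi'-\xi),\qquad|\lambda_j|=\theta_{j+1}\cdots\theta_{k-1}\le(7/15)^{k-1-j},
\]
where $\lambda_j$ does not depend on $\xi'$. In particular $-0.9<t_j'<1/\theta_j-0.1$.

Let $Q_j=\den d_j\cdots d_{k-1}(1/3)$, so that $Q_k=3$. With $Q_{k+1}=1$ these numbers satisfy the same recursion as $D_j$. Hence $|Q_j-Q_{j+1}/\theta_j|\le|3\theta-1|<0.1$ for $j<k$. If $0\le N_{j+1}'\le Q_{j+1}-1$, then
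\[
-1<N_j'=N_{j+1}'/\theta_j+t_j'<Q_{j+1}/\theta_j-0.1<Q_j .
\]
By downward induction, $0\le N_j'<Q_j$ for all $j\le k$.

\emph{Step 2. We have $\log P_{N_0'}(\theta_0)\ge-\eta$.}
By linearity, $N_0'=u[N_i',M']$ with $M'=M+D_{i+1}$, and $|N_i'\theta_i-M'|\le1/2+0.4\cdot2^{-5}$. If $N_i'=0$, then $M'=0$ and $N_0'=0$, so the claim is trivial. Otherwise let $q$ and $q'$ be the denominators of $w(0)$ and $w(1/2)$. Both are at least $1.6^5>10$. For $0<y<1/2$ we have
\[
N_i'\,|w(y)-\theta_i|<\frac{Q_i}{qq'}=\frac{q+q'}{qq'}<0.2 ,
\]
so $|N_i'w(y)-M'|<1$. Also $N_i'<\den w(y)$ by \eqref{farey}. Admissibility and \eqref{lift} now give $\log P_{N_0'}\ge-\eta$ at $uw(y_1)$ and at $uw(y_2)$. Since $N_0'<Q_0$, \eqref{farey} shows that $P_{N_0'}$ has no zero between these two points. Hence $\log P_{N_0'}$ is concave there, being a sum of concave functions. The point $\theta_0$ lies between them, and the claim follows.

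\emph{Step 3. Interpolation.}
Put $E(\zeta)=\sum_{j<k}g_{\theta_j}(t_j+\lambda_j(\zeta-\xi))$. By \eqref{rec} and Step 2, $E(\xi')\ge-\log P_{N_k'}(\theta)$. Write $g=g_\theta$, and let $\Pi$ be the piecewise linear function with values $g(2),0,g(1),g(2),0$ at the five nodes. Then $E(\xi_\pm)\ge-\Pi(\xi_\pm)$. As $5.8\sum\lambda_j^2<7.5$, Proposition \ref{prop_g}(e) gives
\[
E(\xi_\pm)\le E(\xi)+E'(\xi)(\xi_\pm-\xi)+7.5(\xi_\pm-\xi)^2 .
\]
Eliminating $E'(\xi)$, we get $E(\xi)\ge-\Pi(\xi)-V$, where $V=7.5(\xi-\xi_-)(\xi_+-\xi)$. Put $t=t_k$. Since $\theta\in\K$, we have $\log P_{N_k}(\theta)\ge g(t)+\frac94\phi(t)$. As $\log P_{N_0}(\theta_0)=\log P_{N_k}(\theta)+E(\xi)$, the lemma for $\eta=0$ reduces to
\[
\Delta:=g(t)+\tfrac94\phi(t)-\Pi(\theta t)-V\ge0\qquad(-1/2\le t\le1/\theta-1/2).
\]
For general $\eta$, each of the lower bounds for $E$ in this step is to be decreased by $\eta$, and the same inequality suffices. Note that $3.3\le1/\theta\le3.305$ and $0<g(2)\le1.13$.

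If $0\le t\le2$, then $\Pi(\theta t)$ is a chord of $g$ and $g''\le\pi^2/6$. So $g(t)-\Pi(\theta t)\ge-0.83\,\phi(t)$. Also $V=7.5\,\theta^2\phi(t)\le0.7\,\phi(t)$, and $\Delta\ge0$.

In the other two ranges write $t=-\tau$ or $t=2+\tau$. In both,
\[
V=7.5\,\theta\tau(1-2\theta-\theta\tau)\le0.9\,\tau-0.675\,\tau^2 .
\]
For $t=-\tau$ we have $\Pi(\theta t)=g(2)\tau/(1/\theta-2)\le0.87\,\tau$ and $g(t)\ge-0.05\,\tau+0.745\,\tau^2$. So $\Delta\ge0.43\,\tau-0.83\,\tau^2\ge0$, as $\tau\le1/2$.

On $[2,1/\theta-1/2]$ the function $g(t)-\Pi(\theta t)$ is concave. It vanishes at $t=2$ and is at least $\log2-1.13/2.6>0$ at the other end. So $\Delta\ge1.35\,\tau-1.575\,\tau^2\ge0$, as $\tau\le0.805$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_left}]
Let $\theta=1/(3+y)\in[2/7,7/22]$. It suffices to show that $\theta$ is $0.075$-strong. Indeed $3^+(\theta)\in J$, six applications of \eqref{amplify} raise $0.075$ to $9/4$, and one more digit $3^+$ leads into $\K$.

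Let $\theta_+=1/(n_++y)$ and $\theta_-=1/(n_--y)$ be the two tame numbers, where $n_+\ge4$ and $n_-\ge5$. Given $N<\den\theta$, choose $M$ with $N-M/\theta\in[-0.4,1/\theta-0.4)$. Write this number as $t+j$ with $-0.4\le t<0.6$ and $j\in\{0,1,2,3\}$. We first treat $j=0$, where it is enough to prove $\log P_N(\theta)\ge0.075\,\theta|t|$. If $t=0$, then $M=N=0$.

Let $t>0$. Then $N_+=t+M/\theta_+$ is an integer and $\{N_+\theta_+\}=\theta_+t\le1/5$. We apply \eqref{rec} to $\theta$ and to $\theta_+$ with the same $M$. Tameness and Proposition \ref{prop_g}(c) give
\[
\frac{\log P_N(\theta)}t\ge\log\frac\theta{\theta_+}-(1+t)(1+2t)(0.302\,\theta^2-0.25\,\theta_+^2)-0.58\,\theta_+-1.25\,\theta_+^2t .
\]
We have $5t\le(1+t)(1+2t)\le3.52$ and $\theta_+\le\theta/(1+\theta)$. Hence
\[
\frac{\log P_N(\theta)}{\theta t}\ge\frac{\log(1+\theta)}\theta-1.064\,\theta-\frac{0.58}{1+\theta}\ge0.868-0.339-0.452>0.075 .
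\]

Let $t=-\tau<0$. Then $N_-=\tau+M/\theta_-$ is an integer and $\{N_-\theta_-\}=\theta_-\tau$. Now \eqref{rec}, tameness and Proposition \ref{prop_g}(a) give
\[
\frac{\log P_N(\theta)}\tau\ge-c(\theta)-c(\theta_-)-0.58\,\theta_--\tau\Big(\frac{\pi^2}{12}(\theta^2-\theta_-^2)+1.25\,\theta_-^2\Big).
\]
Here $\theta_-\le2/9$ and $1/(\theta\theta_-)\ge(3+y)(5-y)\ge15.26$, so $c(\theta)+c(\theta_-)\le-0.2$ by \eqref{cbound}. The right side is at least $0.2-0.129-0.042>0.075\,\theta$.

Finally, let $j\ge1$. By the case just treated, $P_{N-j}(\theta)\ge1$, so
\[
P_N(\theta)\ge\prod_{i=1}^j2\sin\pi\theta(t+i).
\]
The first factor is at least $2\sin(6\pi/35)>1.025$. The second is at least $1$, since $0.45<\theta(t+2)<5/6$. If $j=3$, then $\theta(t+2)\le0.6$ and $\theta(t+3)\le0.886$, so the second and third factors are at least $1.9$ and $0.7$. In all cases $\log P_N(\theta)\ge\log1.025>0.075/4$.
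\end{proof}

\section{Case study}\label{sec_case}

All numerical bounds for $c$ in this section come from \eqref{cbound}.

\subsection{The sufficient condition}
We prove Theorem \ref{thm_main}(a). After passing to a remainder, we may assume that the hypothesis holds for all $k$. Then $6^+$ and $7^-$ do not occur, so $1/6<\theta_k<6/13$. Put $b(\theta)=\min\{0.7,\beta(\theta)\}$, which is positive for $\theta>1/6$. We show by induction on $N$, for all $k$ at once, that
\[
\log P_N(\theta_k)\ge\Phi_{(b(\theta_k),\gamma)}(N\theta_k)\ge0 .
\]
The case $N=0$ is trivial. Write $\theta=\theta_k$, $y=\theta_{k+1}$ and $c=c(\theta)$. We apply \eqref{rec} and the induction hypothesis to the descent of $N$. It then suffices to verify the conditions of Lemma \ref{lem_step} for $B=(b(\theta),\gamma)$ and
\[
A=(b(y),\gamma)\ \text{ if }\e_k=-1,\qquad A=(\gamma,b(y))\ \text{ if }\e_k=1 .
\]
Condition (i) holds because $c+\gamma/4<0.58<\mu(\theta)$. From $B^+\le\beta(\theta)$ and \eqref{euler} we get
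\[
\theta B^+-c\le g_\theta(1)+\theta^2B^+-c\le\gamma .
\]
If $\e_k=-1$, then $\theta\le2/5$ and $\gamma\theta+c<0.54<\gamma$. So the entry $\gamma$ of $A$ always meets its requirements.

It remains to check the entry $b(y)$. If $1/y\le5.32$, then $b(y)=0.7>\gamma$, because $\beta(1/5.32)>0.704$. Also $\theta<0.4571$, so $\gamma\theta+c<0.69$, and we are done. If $1/y>5.32$, then $1/6<y<0.188$ and $d_k\in\{3^\pm,4^\pm,5^\pm\}$. It is enough that $b(y)\ge a$, where
\[
a=\begin{cases}0.7\,\theta-c&\text{if }\e_k=-1,\\
\max\big\{\gamma\theta+c,\ 0.7\,\theta(2-\theta)-2\log\frac{1-\cos\pi\theta}\theta\big\}&\text{if }\e_k=1.\end{cases}
\]
Evaluating at the ends of the short range of $\theta=d_k(y)$ gives the following table, which completes the proof.
\[
\begin{array}{c|cccccc}
d_k&3^-&3^+&4^-&4^+&5^-&5^+\\\hline
a\le&0.07&0.27&0.29&0.07&0.48&0.41\\
\beta(1/\ell(d_k))\ge&0.10&0.298&0.298&0.10&0.52&0.42
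\end{array}
\]

\subsection{The necessary condition}
We prove Theorem \ref{thm_main}(b). Let $\alpha\in S$, let $k$ be large, and put $\sigma_k=\sigma(d_0\cdots d_{k-1},\theta_k)$. By \eqref{Sadm}, Lemma \ref{lem_slope} and \eqref{test} apply with $\eta=10^{-3}$. So $1/\theta_k<6.8$ and $d_k\in\D$, and the columns $5^+$ and $6^+$ are settled.

If $\e_{k-1}=-1$, then $\sigma_k\ge-0.58$. Otherwise $\sigma_k\ge-c(\theta_{k-1})-0.58\,\theta_{k-1}$, where $\theta_{k-1}\le1/(2+\theta_k)$. Hence
\[
-0.8\le\sigma_k\le0.58,\qquad\text{and}\qquad\sigma_k\ge-0.63\ \text{ if }\theta_k\ge0.31 .
\]
Suppose that $1/\theta_{k+1}>6$. Then in fact $1/\theta_{k+1}>43/7$, since $\theta_{k+2}>1/7$. We insert the bounds for $\sigma_k$ into \eqref{sigrec}. The resulting upper bound for $\sigma_{k+1}$ is largest when $\theta_k=d_k(1/6)$, and we obtain
\[
\begin{array}{c|cccccc}
d_k&2^+&3^-&3^+&4^-&4^+&5^-,6^-,7^-\\\hline
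\sigma_{k+1}\le&-0.13&0.40&0.12&0.06&0.38&-0.2
\end{array}
\]
For $\theta\le1/5$ and $\sigma\ge-1$, the function $\Psi(\theta,\sigma)$ increases in both variables, and
\[
\Psi(7/43,-0.1)<-0.004,\quad\Psi(1/6.35,0.12)<-0.0017,\quad\Psi(1/6.65,0.4)<-0.005 .
\]
So \eqref{test} excludes $d_k\in\{2^+,5^-,6^-,7^-\}$. It also gives $1/\theta_{k+1}<6.35$ for $d_k\in\{3^+,4^-\}$, and $1/\theta_{k+1}<6.65$ for $d_k\in\{3^-,4^+\}$. This proves Theorem \ref{thm_main}.

\subsection{The dimension bounds}
We prove Theorem \ref{thm_bounds}. Let $Y_\ell$ and $Y_L$ be the sets of irrationals in $(1/6.8,1/2)$ that satisfy the conditions in (a) and (b) respectively for all $k\ge0$. By Theorem \ref{thm_main}, $Y_\ell\subseteq S_1$ and $\dim_HS\le\dim_HY_L$. The thresholds are rational, and the numbers with all digits in $\D$ form a compact set of irrationals. So both sets are subshifts of finite type. For $Y=Y_\ell$ or $Y_L$ put
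\[
\mathcal L_sf(y)=\sum_{d=n^\e:\ d(y)\in Y}(n+\e y)^{-2s}f(d(y)),\qquad y\in Y.
\]
By Bowen's formula (see \cite{MU}), $\dim_HY$ is the value of $s$ at which $\sup_Y\mathcal L_s^m1$ has exponential growth rate zero in $m$. We use test functions, as in \cite{PV}. Let $f$ be a positive step function. If $\inf_Y\mathcal L_sf/f>1$, then $\dim_HY>s$. If $\mathcal L_sf\le f$ on $Y$, then $\dim_HY\le s$.

Both test functions below are chosen so that, when all digits are permitted, the terms pair off as $f_1(n+y)^{-2s}+f_2(n+1-y)^{-2s}$ with $f_1\ge f_2\ge0$. Such a pair decreases on $[0,1/2]$. Each corresponding row therefore needs only one evaluation, at the point $y_*$ shown, with the coefficients belonging to that row. In the remaining rows we list the digits used and bound each term separately.

For $Y_\ell$ take $s=0.8$. Points of $Y_\ell$ with $1/y>3$ satisfy $19/6<1/y<35/6$. In the last three rows $1/6<y<0.19$.
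\[
\begin{array}{c|c|c|c}
1/y&f(y)&y_*\text{ or digits}&\mathcal L_sf(y)\ge\\\hline
(2,3)&1&0.5&1.002\\
(3,25/7)&1.015&0.32&1.030\\
(25/7,5.32)&1.015&0.28&1.017\\
(5.32,5.5)&0.72&3^\pm,4^\pm,5^\pm&0.722\\
(5.5,5.72)&0.565&3^\pm,4^\pm&0.568\\
(5.72,5.9)&0.29&3^-,4^+&0.291
\end{array}
\]
For example, the first row is
\[
2\cdot2.5^{-1.6}+1.015\,(2\cdot3.5^{-1.6}+2\cdot4.5^{-1.6})+(0.72+0.565)\,5.5^{-1.6}=1.0021\ldots
\]
Hence $\dim_HS_1>0.8$.

For $Y_L$ take $s=0.8365$. Points of $Y_L$ with $1/y<3$ satisfy $y>0.35$. In the last three rows $1/7<y<1/6$.
\[
\begin{array}{c|c|c|c}
1/y&f(y)&y_*\text{ or digits}&\mathcal L_sf(y)\le\\\hline
(2,3)&1&0.35&0.9992\\
(3,4)&1.010&1/4&1.0094\\
(4,5)&1.017&1/5&1.0161\\
(5,6)&1.018&1/6&1.0175\\
(6,6.35)&0.622&3^\pm,4^\pm,5^+,6^+&0.6205\\
(6.35,6.65)&0.366&3^-,4^+,5^+,6^+&0.3652\\
(6.65,6.8)&0.096&5^+,6^+&0.0957
\end{array}
\]
Hence $\dim_HS\le0.8365$, which completes the proof of Theorem \ref{thm_bounds}.

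\end{document}
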